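# Exact Field Limit of Precessional Magnetization Reversal by Hard Axis Pulses

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine the lowest amplitude at which an in-plane hard axis field of arbitrary waveform can reverse a thin film memory cell. In the macrospin model the threshold is obtained in closed form for every damping α. Up to a critical damping it equals $\alpha\sqrt{H_AH_D}$, with $H_A$ and $H_D$ the in-plane and out-of-plane anisotropy fields. This gives 26 Oe for a spin valve whose single pulse threshold is about 50 Oe. Every larger amplitude allows toggling in finite time without ringing. Below the critical damping, trains of $n$ rectangular pulses come within $H_A/2n$ of the threshold. We also find the minimum pulse energy in the weak damping limit. For thin films it lies less than 22% above the bound for unrestricted vector fields. In this limit no other fixed field direction does better in amplitude or in energy.

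**Article**

Since 2002, experiments have shown that one short hard axis field pulse can toggle a microscopic magnetic cell (1,2,3). Schumacher et al. (1) linked this switching to the phase of the precession and followed it down to about 50 Oe, below the anisotropy field $H_A\approx70$ Oe of their spin valves. A single rectangular pulse, however, needs more than $H_A/2$, and damping raises this value (4,5). Oscillating fields allow smaller amplitudes (6,7). If the field may rotate freely in three dimensions, the exact threshold is known for a uniaxial particle (8), and a threshold is known to exist for a general ellipsoid (9). The pulse energy of such fields has a lower bound proportional to the damping (10,11). A current line, by contrast, fixes the field direction. This case has been treated by numerical optimization (12), by autoresonance theory (7), and by perturbative criteria for the onset of chaos (13). Here we give what is, to our knowledge, the first exact threshold over all hard axis waveforms. We construct pulses that approach it, and we find their minimum energy at weak damping.

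We consider the macrospin model of Ref. (1) at zero temperature, with the offset field compensated. The easy axis is $x$, the in-plane hard axis is $y$, and the film normal is $z$. We abbreviate

$$a=H_A=(N_Y-N_X)M_S,\qquad d=H_D=(N_Z-N_Y)M_S,$$

$$K=a+d,\qquad \Omega=\sqrt{ad},\qquad H_0=\alpha\Omega,\qquad \beta=1+\alpha^2 .$$

We assume $\alpha>0$ and $d\ge6a>0$. The cells of Ref. (1) have $d/a\approx150$. The unit magnetization $m$ has the reduced anisotropy energy $e=(dm_z^2-am_x^2)/2$ and obeys the Landau-Lifshitz-Gilbert equation

$$\frac{dm}{dt}=-\gamma\, m\times H_{\rm eff}+\alpha\, m\times\frac{dm}{dt},\qquad H_{\rm eff}=(am_x,\;H(t),\;-dm_z).$$

A waveform is any bounded measurable $H(t)$ of finite duration. It switches the cell if $m$, starting from $\hat x$, tends to $-\hat x$. The Joule energy spent in the line is proportional to $\Phi=\int H^2dt$.

Our results are the following.

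**(A)** A switching waveform with $|H(t)|\le h$ exists if and only if $h>H_{\min}$, where

$$H_{\min}=\begin{cases}\alpha\sqrt{ad}, & \alpha\le\alpha_*,\\[2pt] \tfrac12\left[(d+a)\sqrt{1+\alpha^2}-(d-a)\right], & \alpha\ge\alpha_*,\end{cases}\qquad \alpha_*=\frac{2\sqrt{ad}}{d-a}.\qquad[1]$$

For every $h>H_{\min}$ the waveform can be chosen so that $m=-\hat x$ exactly when it ends.

**(B)** If $h>H_{\min}$ and $h>H_0+a/2n$, the cell is switched by at most $n$ consecutive rectangular pulses of height $h$ and alternating sign.

**(C)** For $\alpha\to0$ at fixed $a$ and $d$, the infimum of $\Phi$ over all switching waveforms is

$$\Phi_{\min}=\frac{2\alpha a}{\gamma}\,[C+o(1)].\qquad[2]$$

The constant $C$ is given by Eq. [11] below, and its thin film limit $a/d\to0$ lies between 1.15 and 1.22. To leading order in α, no other fixed field direction lowers $H_{\min}$ or $\Phi_{\min}$.

To derive these statements we take the field direction as the polar axis and write

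$$m=(\operatorname{sech}s\,\cos\chi,\ \tanh s,\ -\operatorname{sech}s\,\sin\chi),\qquad y=\tanh s .$$

With a prime denoting the derivative with respect to $\tau=\gamma t/\beta$, the equation of motion becomes

$$\chi'=H+yq-\alpha p,\qquad s'=p+\alpha(H+yq),\qquad[3]$$

$$p=K\sin\chi\cos\chi,\qquad q=K\sin^2\chi-a .$$

The poles $\pm\hat y$ are stationary for every $H$ and are never reached in finite time. Equation [3] is invariant under a simultaneous sign change of $\chi$, $s$ and $H$. It is also invariant under $\chi\to\chi+\pi$, so every switching waveform toggles the cell in both directions.

Since $e=(1-y^2)q/2$, the two energy wells $e<0$ are the sectors $|\chi|<\chi_0$ and $|\chi-\pi|<\chi_0$, with $\tan^2\chi_0=a/d$. At the rim $\chi=\chi_0$ we have $q=0$ and $p=\Omega$. Note also that $\tan2\chi_0=\alpha_*$. In zero field $e$ decreases, and a state inside a well relaxes to the easy direction of that well.

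The lower bound in (A) follows from the identity

$$\alpha p-q=\tfrac K2(\alpha\sin2\chi+\cos2\chi)-\tfrac12(d-a).\qquad[4]$$

On the barrier sector $\chi_0\le\chi\le\pi-\chi_0$, where $q\ge0$, this function is largest at $\chi_1=\max(\chi_0,\tfrac12\arctan\alpha)$. Its value there is $H_{\min}$. If $|H|\le H_{\min}$, then $|y|\le1$ gives

$$\chi'\le H_{\min}+|q(\chi)|-\alpha p(\chi).$$

The right hand side is a Lipschitz function of χ alone and vanishes at $\chi_1$. By the comparison theorem χ never reaches $\chi_1$, and by symmetry it never reaches $-\chi_1$. As $\chi_1<\pi/4$, the component $m_x$ stays positive forever, whatever the shape or length of the waveform.

The converse rests on the fact that the hard axis field can cancel the damping exactly. Equation [3] implies $(s-\alpha\chi)'=\beta p$ for every $H$. We therefore introduce

$$\sigma=\frac{s-\alpha\chi}{\beta},\qquad \xi=\tanh\sigma,\qquad H=u+\Delta,\qquad \Delta=\alpha p+(\xi-y)q ,$$

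and obtain

$$\chi'=u+\xi q,\qquad \sigma'=p.\qquad[5]$$

This is Eq. [3] for an auxiliary cell without damping, driven by the field $u$. Any motion of the auxiliary cell thus yields a motion of the real cell, under the waveform $u+\Delta$ evaluated along that motion (14).

The correction never exceeds the threshold field as long as the cell is in the well:

$$|\Delta|\le H_0\quad\text{for } |\chi|\le\chi_0\text{ and all }\sigma.\qquad[6]$$

Indeed, $|z|\operatorname{sech}^2z\le|z|/(1+z^2)\le\frac12$ gives

$$|\tanh\beta\sigma-\tanh\sigma|=\int_1^\beta|\lambda\sigma|\operatorname{sech}^2(\lambda\sigma)\,\frac{d\lambda}{\lambda}\le\tfrac12\ln\beta\le\frac\alpha2 .$$

The assumption $d\ge6a$ implies $\chi_0<\pi/8$. With $y=\tanh(\beta\sigma+\alpha\chi)$ we find $|y-\xi|\le\alpha(\pi/8+1/2)<\alpha$, so that $|\Delta|\le\alpha(|p|+|q|)$. The sum $|p|+|q|$ is even in χ and equals $p-q$ on $[0,\chi_0]$. By Eq. [4] with α replaced by 1, $p-q$ increases on $[0,\pi/8]$. The sum is therefore at most its rim value Ω, which proves Eq. [6].

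The auxiliary cell can be swung up by an arbitrarily weak field. Define its amplitude $k\ge0$ by $k^2=1+(1-\xi^2)q/a$. Within the well $|\xi|\le k<1$, with $k=|\xi|$ only at $\chi=0$. On the rim $k=1$. From Eq. [5], $dq/d\chi=2p$ and $p^2=(a+q)(d-q)$ we get

$$(k^2)'=\frac{2u}{a}\,\xi',\qquad \xi'^2=a(k^2-\xi^2)\left[d(1-\xi^2)+a(1-k^2)\right].\qquad[7]$$

Start at $\chi=0$, $\xi=-b\le0$ and apply the constant field $u=a\mu>0$. Then χ becomes positive, ξ increases, and

$$k^2-\xi^2=(b+\xi)(b+2\mu-\xi).\qquad[8]$$

If $c=b+2\mu<1$, the swing ends at $\chi=0$, $\xi=c$. By Eqs. [7] and [8] it lasts at most $\pi/(\Omega\sqrt{1-c^2})$. Reversing $u$ then starts a mirrored swing from the larger amplitude $c$.

Now take $\mu=(1-b)/(2N-1)$ with an integer $N\ge2$. After $N-1$ swings the amplitude is $1-\mu$. The next swing reaches the rim at $|\xi|=\mu/2$. It covers less than half of the interval between the zeros of Eq. [8] and has $1-\xi^2\ge\mu$, so it lasts at most $\pi/(2\Omega\sqrt\mu)$. Since $(1-c^2)^{-1/2}$ is convex, the sum over the earlier swings is bounded by the corresponding integral. The rim is thus reached within

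$$\tau_{\rm up}\le\frac{\pi}{2\Omega}\left(\frac{\arccos b}{\mu}+\frac1{\sqrt\mu}\right),\qquad\text{with } |H|\le H_0+a\mu.\qquad[9]$$

The switching waveform for $h>H_{\min}$ has four stages. First, we swing up from $b=0$, with $N$ so large that $H_0+a\mu\le h$. This is possible because $H_0\le H_{\min}$. The initial polarity is chosen so that the cell arrives at $+\chi_0$.

Second, we hold $H=H_0$. Equation [3] then has the exact solution $\chi=\chi_0$, $s'=\beta\Omega$, so $m$ slides along the rim towards $\hat y$ (15). Any larger value of $s$ is reached in finite time.

Third, we apply $H=h$. Since $h>H_{\min}$, there is a $y_1<1$ with $h+y_1q-\alpha p>0$ throughout the barrier sector. As long as $y\ge y_1$, the angle χ increases and crosses this sector within

$$\tau_c=\int_{\chi_0}^{\pi-\chi_0}\frac{d\chi}{h+y_1q-\alpha p}.\qquad[10]$$

Meanwhile $s'=\beta p+\alpha\chi'\ge-\beta K/2$. The condition $y\ge y_1$ is therefore maintained if the second stage ends at $s>\operatorname{artanh}y_1+\beta K\tau_c/2$. Turning the field off at $\chi=\pi-\chi_0$ would already switch the cell, because then $\chi'=\alpha\Omega>0$ and $m$ enters the reversed well.

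The fourth stage removes the ringing. We redefine χ and σ relative to the reversed well, so that the cell is at $\chi=-\chi_0$. Lengthening the second stage if necessary ensures $\xi>\mu/2$. The field $H=-H_0$ keeps $m$ on the rim and lowers ξ to $\mu/2$. Equation [5] is invariant under $(\chi,\tau)\to(-\chi,-\tau)$. Playing the field $u$ of the first stage backwards thus leads exactly to $\chi=\sigma=0$, which is $m=-\hat x$. By Eq. [6] the real field again obeys $|H|\le h$. This completes the proof of (A).

If ringing is acceptable, rectangular pulses suffice. Let $H=\pm h$ and now put $\mu=(h-H_0)/a>1/2n$. Inside the well, Eq. [6] shows that $u$ has the sign of $H$ and that $|u|\ge a\mu$. For $j<n$ we end the $j$th pulse when ξ reaches $\pm j/n$, with the sign of that pulse, unless the rim is reached first.

Suppose that the $j$th pulse is positive and carries the cell through $\chi=0$ at $\xi=-b$ with $b\ge(j-1)/n$. This holds for $j=1$. Since $\xi'>0$ afterwards, Eq. [8] holds with "≥", and $b+2\mu>j/n$. For $j<n$, Eq. [7] then shows that the rim or the value $\xi=j/n$ is reached in finite time, with χ still positive. In the latter case the polarity is reversed and $\chi'=u+\xi q\le-a\mu$. Hence χ falls to zero while ξ keeps growing, which is the mirrored hypothesis for pulse $j+1$. For $j=n$ the inequality $b+2\mu>1$ forces $k=1$ before ξ reaches a fixed value below 1. The rim is therefore reached during one of the first $n$ pulses.

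This pulse, taken positive, is simply left on. The angle cannot fall back below $\chi_0$, where $\chi'=h-H_0>0$. Suppose that it never reached $\pi-\chi_0$. In a constant field $e-hy$ decreases strictly away from equilibria, so $m$ would converge to an equilibrium in the closed barrier sector. These are $\pm\hat y$ and, if $h<d$, the point $\chi=\pi/2$, $y=-h/d$. The value of $e-hy$ is $h$ at $-\hat y$ and $(d^2+h^2)/2d\ge h$ at the last point. Both are excluded because $e-hy<h$ on the rim. The limit $+\hat y$ is excluded as well, since $y\to1$ gives $\liminf\chi'\ge h-H_{\min}>0$. Thus $m$ enters the reversed well, and ending the pulse while it is there proves (B).

For the simulation parameters of Ref. (1), $a\approx72$ Oe, $d\approx10660$ Oe and $\alpha=0.03$, we have $\alpha_*\approx0.17$ and $H_{\min}\approx26$ Oe. This is about half of the single pulse threshold. Statement (B) guarantees switching with two pulses of 45 Oe, four of 36 Oe, or ten of 30 Oe. A single rectangular pulse needs $h>a/2$ at any damping, because $e-hy$ must decrease from $-a/2$ to a rim value above $-h$. At $\alpha=0.005$ our threshold is 4.4 Oe, eight times below that bound.

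The lower field is paid for in time. For the above cell and $N=5$, Eq. [9] brings $m$ to the rim within 1.8 ns using less than 35 Oe. Some slowing is unavoidable. Equation [7] gives $|k'|\le|u|\sqrt{K/a}$, so every switching waveform with $|H|\le h$ lasts at least $\beta\sqrt{a/K}/[\gamma(h+H_0)]$. Together with $h>a/2$, this also shows that Φ for a single rectangular pulse stays above a positive constant as $\alpha\to0$. By Eq. [2], the energy advantage of shaped pulses therefore grows at least as $1/\alpha$.

We now turn to (C). Let $X=(d\,ym_z,\,-Km_xm_z,\,a\,ym_x)$ be the velocity of free undamped precession. We label its orbits in the well by $k^2=1+2e/a$. Away from $k=0$ this differs from the auxiliary amplitude by $O(\alpha)$. Put $Y_i(k)=\oint X_i^2\,d\tau$ and $L=Y_x+Y_y+Y_z$. The constant in Eq. [2] is

$$C=\int_0^1\frac{L(k)}{Y_y(k)}\;d(k^2).\qquad[11]$$

On a free orbit $y''=-Ky(dm_z^2+am_x^2)$. Integration by parts gives $Y_y=(K/d)Y_x+(K/a)Y_z\ge Y_x+Y_z$, so $1\le L/Y_y\le2$. The mixed integrals $\oint X_iX_j\,d\tau$ vanish by the reflection symmetries of the orbit. Consequently $\oint(\nu\cdot X)^2d\tau\le Y_y$ for every unit vector ν.

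Let the field $H$ now point along any fixed direction ν, and write $J=\nu\cdot X$. The equation of motion gives

$$m'=X+O(\alpha+|H|),\qquad e'=HJ-\alpha|X|^2+O(\alpha|H|).$$

Fix a ring $0<k_1\le k\le k_2<1$, and let $\langle f\rangle$ be the time average of a smooth function $f$ over the free orbit through a given point. Integrating along these orbits yields a smooth function $S$ on the ring with $X\cdot\nabla S=f-\langle f\rangle$. Along the true motion $S'=f-\langle f\rangle+O(\alpha+|H|)$. Every trajectory segment in the ring, however long, therefore obeys

$$\int(f-\langle f\rangle)\,d\tau=O(1)+O\!\left(\int(\alpha+|H|)\,d\tau\right),\qquad[12]$$

with constants independent of α and of the waveform.

For the lower bound on the energy take $g=(1-\delta)L/Y_y$ with $0<\delta<1$. From $(H-2\alpha gJ)^2\ge0$ we obtain

$$H^2\ge4\alpha g\,e'+4\alpha^2\left(g|X|^2-g^2J^2\right)+O(\alpha^2|H|).\qquad[13]$$

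The average of the bracket is at least $\delta g\langle|X|^2\rangle$, which exceeds some $\kappa>0$ on the ring. Every switching trajectory contains a segment that crosses the ring outwards, of duration $T$ say. We integrate over it, using Eq. [12] and $2\alpha|H|\le H^2+\alpha^2$:

$$[1+O(\alpha)]\int H^2d\tau\ge4\alpha\int g\,de+\alpha^2[4\kappa-O(\alpha)]\,T-O(\alpha^2).$$

For small α the term in $T$ is positive and can be dropped. We have $de=\frac a2\,d(k^2)$ and $\Phi=(\beta/\gamma)\int H^2d\tau$. Letting first $\alpha\to0$, and then $\delta\to0$, $k_1\to0$, $k_2\to1$, gives $\liminf\gamma\Phi/\alpha\ge2aC$ for every direction ν.

The hard axis attains this bound. Take $\nu=\hat y$, $g=L/Y_y$ and $H=2\alpha gX_y$, which turns Eq. [13] into an equality. Now $e'=\alpha(2gX_y^2-|X|^2)+O(\alpha^2)$, and this bracket has the positive average $\langle|X|^2\rangle$. By Eq. [12], applied to a slightly wider ring, $e$ never drops by more than $O(\alpha)$ and the ring is crossed in a time $O(1/\alpha)$. The bracket in Eq. [13] averages to zero, so the crossing costs $\int H^2d\tau=4\alpha\int g\,de+O(\alpha^2)$.

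The rest of the path is covered by the pulses constructed for (A), with $H_0/2\le a\mu\le H_0$ and $h=2H_0$. Swinging up from rest to $k_1$ takes $O(k_1/\alpha)$ swings of bounded duration and costs $O(\alpha k_1)$. At $k_2$ we set $u=0$ until $\chi=0$, which costs $O(\alpha^2)$. By Eq. [9] the rim is then reached at a cost $O(\alpha\arccos k_2)+O(\alpha^{3/2})$.

For the barrier, Eq. [4] at $\alpha=\alpha_*$ gives $p\le\Omega+q/\alpha_*$. If $\alpha\le\alpha_*/4$ and $y_1=1/2$, the denominator in Eq. [10] is thus at least $H_0+q/4$. The zeros of $q$ are simple, so the second and third stages last $O(\ln\alpha^{-1})$ and cost $O(\alpha^2\ln\alpha^{-1})$. The field is then turned off. After division by α, all these additional costs vanish as $\alpha\to0$ followed by $k_1\to0$, $k_2\to1$. This proves Eq. [2].

In the thin film limit $X_y^2/\Omega^2\to(k^2-y^2)(1-y^2)$ and $|X|^2/\Omega^2\to k^2-y^2$. Hence $Y_y/L\to1-\overline{y^2}$, where the mean is taken over $0\le y\le k$ with the weight $\sqrt{(k^2-y^2)/(1-y^2)}$. This weight decreases with $y$, so $\overline{y^2}\le k^2/3$. It is also $\sqrt{k^2-y^2}$ times an increasing function, so $\overline{y^2}\ge k^2/4$. Equation [11] gives

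$$1.15<4\ln\tfrac43\le\lim_{a/d\to0}C\le3\ln\tfrac32<1.22 .$$

For comparison, any vector field $\mathbf H(t)$ satisfies $de/dt=\mathbf H\cdot\dot m-(\alpha/\gamma)|\dot m|^2\le\gamma|\mathbf H|^2/4\alpha$. This yields the known bound $\Phi\ge2\alpha a/\gamma$ (10,11). One hard axis line thus comes within 22% of what three independently shaped field components could achieve.

It remains to compare amplitudes. For $|H|\le(1-\delta)H_0$ along any fixed ν we have $e'\le\alpha[(1-\delta)\Omega|J|-|X|^2]+O(\alpha^2)$. As $k\to1$ the orbit tends to two half great circles joining $\pm\hat y$, on which $|X|=\Omega\sqrt{1-y^2}$. Therefore $L\to4\Omega$. The integral $\oint|J|\,d\tau$ is the total variation of $\nu\cdot m$, and each half circle contributes at most 2 to its limit. The bracket thus has a negative average on some ring near $k=1$. This remains true if $|J|$ is replaced by a slightly larger smooth function. By Eq. [12], $e$ can rise by only $O(\alpha)$ within that ring, so for small α the ring cannot be crossed. This completes the proof of (C).

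In conclusion, we have found the exact field threshold for hard axis reversal of a thin film macrospin at any damping. Below it no waveform switches the cell. Above it an explicit waveform toggles the cell without ringing, and bipolar rectangular trains switch it as well. At weak damping both the threshold and the minimum energy are proportional to α, whereas both stay finite for a single rectangular pulse. These gains require longer pulses, and thermal fluctuations and nonuniform magnetization lie outside the model.
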